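\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\rexp}{\mathfrak{r}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\diag}{\operatorname{diag}}
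\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Matrix Integrals over the Symmetric Group]
{Zero-Free Regions for Matrix Integrals over the Symmetric Group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the average of $\exp(\Tr V)$, where $V$ is a polynomial in
uniform permutation matrices and arbitrary deterministic contractions,
has no zeros when the complex coefficients of $V$ lie in a polydisc
independent of the dimension. The free energy converges to a holomorphic
limit whenever the normalized graph sums of the deterministic matrices
converge. Behind this is a theorem on all functions $F$ of bounded degree
on the symmetric group: if a transposition changes $F$ by at most $L$,
then $\E e^{zF}\neq0$ for $|z|\le 1/(KL)$, and the cumulants satisfy
\[
|\kappa_m(F)|\le m!\,(KL)^{m-2}\Var(F),
\]
where $K$ depends only on the degree.
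\end{abstract}

\maketitle

\section{Introduction}

This paper is about averages of the form
\begin{equation}\label{eq:Z}
Z_N=\E\exp\bigl(\Tr V(A_1,\dots,A_q,P_1^{\pm1},\dots,P_s^{\pm1})\bigr).
\end{equation}
Here $V$ is a non-commutative polynomial, the $A_k$ are deterministic
$N\times N$ matrices, and the $P_l$ are independent and uniformly
distributed on the group $\Sym_N$ of permutation matrices. For
$V=zAPBP^{-1}$ this is the counterpart for the symmetric group of the
Harish-Chandra--Itzykson--Zuber (HCIZ) integral.

We ask whether $\log Z_N$ is holomorphic in the coefficients of $V$ on a
region which does not shrink as $N$ grows, when nothing is known about the
$A_k$ except a bound on their operator norms. The Taylor coefficients of
$\log Z_N$ are the joint cumulants of traces, and they can be written in
terms of the graph sums studied by Mingo and Speicher \cite{MS}. We
recall these first.

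\begin{notation}
1) Let $G$ be a finite directed graph, loops and multiple edges being
allowed, with an $N\times N$ matrix $T_e$ on each edge $e$. Write $e_-$
and $e_+$ for the source and target of $e$. The \emph{graph sum} is
\[
S_G=\sum_{i}\ \prod_{e}\,(T_e)_{i(e_+),\,i(e_-)},
\]
where $i$ assigns an index in $\{1,\dots,N\}$ to each vertex.

2) An edge is \emph{cutting} if it lies on no undirected cycle. A
connected graph without cutting edges is \emph{two-edge connected}.
Contracting all non-cutting edges of $G$ produces a forest. We give weight
$1/2$ to each vertex of degree one of this forest, weight $1$ to each
isolated vertex, and weight $0$ to the others. The total weight is denoted
by $\rexp(G)$.

3) A \emph{labelled graph} has one of the letters
$A_1,\dots,A_q,P_1,\dots,P_s$ on each edge. Its graph sum is formed with
the matrices of the same names.

4) The cumulants of a bounded complex random variable $F$ are defined by
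$\log\E e^{zF}=\sum_{m\ge1}\kappa_m(F)z^m/m!$. We put
$\Var(F)=\E|F-\E F|^2$.
\end{notation}

The trace of a word in the $A_k$ and $P_l^{\pm1}$ is the graph sum of a
labelled cycle, in which a reversed edge accounts for $P_l^{-1}=P_l^t$.
The following bound sharpens earlier estimates presented in the book of Bai
and Silverstein \cite{BS}.

\begin{theorem}[{\cite[Theorems 6 and 9]{MS}}]\label{thm:MS}
One has $|S_G|\le N^{\rexp(G)}\prod_e\|T_e\|$. If the matrices are
rectangular, with the index at the vertex $v$ running up to $N_v$, the
factor $N^{\rexp(G)}$ is replaced by
$\prod_\ell(\max_{v\in\ell}N_v)^{\mathrm{weight}(\ell)}$, where $\ell$
runs over the vertices of the forest.
\end{theorem}

This is the right tool for a cumulant of fixed order. It does not by
itself control \eqref{eq:Z}. The $m$-th cumulant is a combination of graph
sums indexed by the partitions of a set whose size is a multiple of $m$,
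and estimating them one at a time loses powers of $m!$. The usual remedy,
a cluster expansion, requires absolute summability of the interaction,
which an operator norm bound does not provide.

\begin{example}\label{ex:hadamard}
Let $A$ be a real symmetric orthogonal matrix with entries $\pm N^{-1/2}$,
and let $B$ be diagonal with entries $\pm1$. Then
$PBP^{-1}=\diag(b_1,\dots,b_N)$, and $\Tr(A+PBP^{-1})^6$ contains the term
\[
\sum_{i,j,k}a_{ij}a_{jk}a_{ki}\,b_ib_jb_k .
\]
For each $i$ we have $\sum_{j,k}|a_{ij}a_{jk}a_{ki}|=\sqrt N$. A criterion
based on absolute values can therefore only reach couplings of order
$N^{-1/2}$.
\end{example}

Our main theorem says that there is nevertheless a region independent of
$N$. It holds for all two-edge connected graphs, and so in particular for
traces.

\begin{theorem}\label{thm:main}
Let $H_1,\dots,H_n$ be two-edge connected labelled graphs. For
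$t\in\C^n$ put $|t|=\max_a|t_a|$ and
\[
F_t=\sum_{a=1}^n t_aS_{H_a},\qquad Z_N(t)=\E\exp(F_t).
\]
There is a constant $K$, depending only on $H_1,\dots,H_n$, such that the
following holds for all $N$ and all complex matrices with $\|A_k\|\le1$.

$1)$ For $|t|\le1/K$ we have $Z_N(t)\neq0$ and $|\log Z_N(t)|\le N$,
where the branch is fixed by $\log Z_N(0)=0$.

$2)$ For all $t$ and all $m\ge2$,
\[
|\kappa_m(F_t)|\le m!\,(K|t|)^{m-2}\Var(F_t).
\]

$3)$ Let $N\to\infty$, and assume that $N^{-\rexp(G)}S_G$ has a limit
$\tau(G)$ for every connected graph $G$ labelled by $A_1,\dots,A_q$ only.
Then $N^{-1}\log Z_N(t)$ converges, uniformly for $|t|\le1/K$, to a
holomorphic function $\Phi(t)$. Each Taylor coefficient of $\Phi$ is a
polynomial in the $\tau(G)$, and these polynomials depend only on
$H_1,\dots,H_n$.
\end{theorem}

By Theorem \ref{thm:MS}, the assumption in part 3) always holds along a
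subsequence. It holds along the whole sequence if $N^{-1}S_G$ converges
for all connected $G$, which is Male's convergence in traffic distribution
\cite{Ma}. As $\Phi$ exists on a fixed neighbourhood of $0$, it gives
exact rates for exponentially rare events.

\begin{corollary}\label{cor:LD}
In the situation of part $3)$, fix $t$ such that $F=F_t$ is real valued
for all $N$, and put $\varphi(z)=\Phi(zt)$. If $\varphi''(0)=0$, then
$\varphi$ is linear. Otherwise, for all sufficiently small $z>0$,
\[
\lim_{N\to\infty}\frac1N\log\PP\bigl(F\ge N\varphi'(z)\bigr)
=\varphi(z)-z\varphi'(z).
\]
\end{corollary}

For the unitary and orthogonal groups, convergence of the free energy for
small real valued potentials is a theorem of Collins, Guionnet and
Maurel-Segala \cite{CGM}; the HCIZ integral with complex parameters is
studied by Novak \cite{No}. For permutation invariant matrices there is a
well developed asymptotic theory of moments of fixed order, see
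\cite{Ma,Ga,ACDGM}. Large deviations for sparse and heavy tailed random
matrices are obtained in \cite{BGM}. For polynomials in Wigner and
deterministic matrices, Bao and Munoz George \cite{BM} use Theorem
\ref{thm:MS} to bound cumulants of every order; their bounds contain a
power of $m!$ which grows with the degree.

The closest results on zeros are Barvinok's theorem on the permanent
\cite{Ba}, which treats exponents linear in $P$, and the theorem of
Barvinok and Sober\'on \cite{BaS} on graph homomorphisms with prescribed
multiplicities, whose zero-free region shrinks with the maximal degree of
the graph. For independent variables see \cite{Ba26,Is}. These results
control the interaction through sums of absolute values. We know of no
earlier result which gives a region independent of $N$ for \eqref{eq:Z}
under operator norm bounds.

The proof runs as follows. Theorem \ref{thm:MS} shows that a transposition
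changes $F_t$ by $O(|t|)$. For parts 1) and 2) we retain only this fact,
the degree, and the bound $|S_{H_a}|\le N$. We extend the exponent to a
holomorphic function $U$ with small derivatives on a complex version of
the polytope of doubly substochastic matrices. For a homogeneous
polynomial $f$, Euler's formula and an exchange of two rows turn
$\E[fe^U]$ into $\E[ge^U]$, where $g$ is smaller than $f$. Size is
measured here by the supremum on the complex domain, and so the
cancellations among the coefficients are kept. It follows that the
functional $f\mapsto\E[fe^U]$, which is not zero, attains its norm at the
constant function.

Section \ref{sect:two} states the general theorem for functions of bounded
degree. Section \ref{sect:three} treats holomorphic potentials, and
Section \ref{sect:four} constructs the extension. The cumulants are
estimated in Section \ref{sect:five}. In Section \ref{sect:six} we pass to
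the limit, using the sharpness of the exponent $\rexp(G)$. Section
\ref{sect:seven} shows in which respects the results cannot be improved.

\section{Generalization to Functions of Bounded Degree}\label{sect:two}

\begin{definition}
A function $F:\Sym_N^s\to\C$ has \emph{degree at most $d$} if it is the
restriction of a polynomial of total degree at most $d$ in the matrix
entries. Let $\cT$ be the set of elements of $\Sym_N^s$ which are a
transposition in one factor and the identity in the others. We put
\[
L(F)=\max_{P,\ \tau\in\cT}|F(\tau P)-F(P)|.
\]
\end{definition}

Since $\cT P=P\cT$, multiplication on the right gives the same number.

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ with the following property. Let
$N,d,s\ge1$, put $K=C^{ds}$, and let $F:\Sym_N^s\to\C$ have degree at most
$d$.

$1)$ If $L(F)\le1/K$, then $\E e^F\neq0$.

$2)$ For all $m\ge2$ we have
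$|\kappa_m(F)|\le m!\,(KL(F))^{m-2}\Var(F)$.
\end{theorem}

The next lemma connects this with graph sums.

\begin{lemma}\label{lem:lip}
Let $H$ be a two-edge connected labelled graph in which $d$ edges carry a
permutation, and let $\|A_k\|\le1$. Then $S_H$ has degree at most $d$ and
$L(S_H)\le2d$.
\end{lemma}

\begin{proof}
The degree is clear. For a transposition $\tau$ we have
$\tau P_l-P_l=xy^t$ with $\|x\|=\|y\|=\sqrt2$. Replace $P_l$ by
$\tau P_l$ on one edge at a time. Each of the at most $d$ increments is a
graph sum with $xy^t$ on one edge $e$ and contractions on the others. It
equals the graph sum of the graph $H'$ in which $e$ is replaced by two
pendant edges, carrying $x$ and $y^t$, whose free ends are new vertices
with $N_v=1$.

The graph $H'$ is connected because $e$ is not cutting. Every cutting edge
of $H'$ separates the two new vertices, since otherwise it would be a
cutting edge of $H$. So the forest of $H'$ is a path whose ends are the
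new vertices, and Theorem \ref{thm:MS} bounds the increment by
$\|x\|\|y\|=2$.
\end{proof}

\begin{proof}[Proof of parts $1)$ and $2)$ of Theorem \ref{thm:main}]
For large $K$, Lemma \ref{lem:lip} and Theorem \ref{thm:general} give part
2), and also $Z_N(t)\neq0$ for $|t|\le4/K$. Since $|S_{H_a}|\le N$, we
have $\re\log Z_N(t)\le n|t|N$. Take $K\ge8n$, and apply the
Borel--Carath\'eodory inequality to $z\mapsto\log Z_N(zt)$ on $|z|\le2$.
This gives
\begin{equation}\label{eq:logZ}
|\log Z_N(t)|\le 8nN/K\le N\qquad\text{for }|t|\le2/K,
\end{equation}
which contains part 1).
\end{proof}

Part 2) of Theorem \ref{thm:general} is the condition of
Statulevi\v{c}ius. If $\xi$ is real, with mean $0$, variance $1$ and
$|\kappa_m(\xi)|\le m!\,\delta^{m-2}$ for all $m\ge3$, then the two
estimates in the next corollary hold, see \cite{SS,DJS}.

\begin{corollary}\label{cor:BE}
Let $F$ be real valued, non-constant and of degree at most $d$. Put
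$\xi=(F-\E F)/\sqrt{\Var F}$ and $\delta=KL(F)/\sqrt{\Var F}$, and let
$\gamma$ be a standard normal variable. Then, with absolute constants,
\begin{gather*}
\sup_x|\PP(\xi\le x)-\PP(\gamma\le x)|=O(\delta),\\
\frac{\PP(\xi\ge x)}{\PP(\gamma\ge x)}
=e^{O(\delta x^3)}\bigl(1+O(\delta(1+x))\bigr)
\qquad(0\le x\le c/\delta).
\end{gather*}
\end{corollary}

In degree one the first estimate goes back to Bolthausen \cite{Bo}. In
degree two, estimates under conditions on the coefficients are due to
Zhao, Bai, Chao and Liang \cite{ZBCL} and to Liu, Shao and Xu \cite{LSX}.
The weighted dependency graphs of F\'eray \cite{Fe} apply in every degree,
but their cumulant bounds are not uniform in the order.

\begin{remark}
Suppose $F$ is given as a polynomial and $L(F)\le1/(2K)$. Then
$\log\E e^F=\sum_m\kappa_m(F)/m!$, and for $m\ge2$ the $m$-th term is at
most $2^{2-m}(sN)^2$. For fixed $d$ and $s$, the moment $\E F^m$ can be
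computed with $N^{O(m)}$ operations by expanding it into monomials. So, as
in Barvinok's method \cite{Ba}, truncating the series computes $\E e^F$ to
relative error $\eta$ with $N^{O(\log(N/\eta))}$ arithmetic operations.
\end{remark}

\section{Estimate for Holomorphic Potentials}\label{sect:three}

\begin{notation}
1) For $\rho>0$ let $\B_\rho$ be the set of complex $N\times N$ matrices
$X=(x_{ij})$ such that $\sum_j|x_{ij}|\le\rho$ for each $i$ and
$\sum_i|x_{ij}|\le\rho$ for each $j$. We write
$|f|_\rho=\sup_{\B_\rho}|f|$ and
$\partial_{ij}=\partial/\partial x_{ij}$. From now on
\[
R=2000,\qquad \eps=10^{-8}.
\]

2) The matrix $X^{(a)}$ is $X$ with row $a$ set to zero, and $X^{(i,j)}$
is $X$ with row $i$ and column $j$ set to zero. The matrix units are
$E_{ij}$. For a polynomial $f$ we define $\Delta f$ and $f_{ij,l}$ by
\begin{gather*}
\Delta f(X)=\sum_{a=1}^N\bigl(f(X)-f(X^{(a)})\bigr),\\
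f(X^{(i,j)}+uE_{ij})=\sum_{l\ge0}u^lf_{ij,l}(X).
\end{gather*}
If $f$ is homogeneous of degree $k$, then so is $\Delta f$, and
$f_{ij,l}$ is homogeneous of degree $k-l$.
\end{notation}

\begin{theorem}\label{thm:holo}
Let $U$ be holomorphic near $\B_{2R}$, with $|\partial_{ij}U|_{2R}\le\eps$
for all $i,j$. Then $Z=\E e^{U(P)}$ is not zero, and every $g$ holomorphic
near $\B_{2R}$ satisfies
\[
\bigl|\E[g(P)e^{U(P)}]\bigr|\le2\,|Z|\,|g|_{2R}.
\]
\end{theorem}

We need two lemmas. In the first it is essential that the bounds are
linear in the degree.

\begin{lemma}\label{lem:influence}
Let $f$ be a homogeneous polynomial of degree $k\ge1$ with $|f|_R\le1$.

$1)$ We have $|\Delta f|_R\le11k$.

$2)$ For $l\ge1$ and $X,Y\in\B_R$ we have
$\sum_{i,j}|y_{ij}|\,|f_{ij,l}(X)|\le33kR^{1-l}$.
\end{lemma}

\begin{proof}
Both parts rest on one observation. Let $\Omega\subset\C^p$ be compact,
and let $\nu$ and $\lambda$ be linear functionals on the polynomials on
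$\C^p$. Assume that for every complex $t$ with $|t|\le1$ the functional
$\nu+t\lambda$ is given by a probability measure on $\Omega$. If
$\phi$ is a polynomial on $(\C^p)^N$ bounded by $1$ on $\Omega^N$, then
\begin{equation}\label{eq:domination}
\sum_{i=1}^N\bigl|
(\nu^{\otimes(i-1)}\otimes\lambda\otimes\nu^{\otimes(N-i)})(\phi)
\bigr|\le1.
\end{equation}
Indeed, for $|\theta_i|=1$ the polynomial
$t\mapsto\bigotimes_i(\nu+t\theta_i\lambda)(\phi)$ is bounded by $1$ on
the unit disc. Its derivative at $0$ is thus bounded by $1$, and a
suitable choice of the $\theta_i$ gives \eqref{eq:domination}.

1) Let $\Omega$ be the unit circle and $\phi(z)=f(\diag(z)X)$ with
$X\in\B_R$. For $0<r<1$ and $c=(1-r)/2$ put $\nu(h)=h(r)$ and
$\lambda(h)=c(h(r)-h(0))$. With $w=r\bar z$, the functional
$\nu+t\lambda$ is given by the density
\[
1+2\re\frac{(1+tc)w}{1-w}\ \ge\ \frac{1-r^2}{|1-w|^2}-\frac{2c}{|1-w|}
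\]
with respect to normalized arc length. This is non-negative because
$|1-w|\le1+r$. By \eqref{eq:domination} and homogeneity,
\[
c\,r^k\sum_a|f(X)-f(X^{(a)})|\le1.
\]
For $r=k/(k+1)$ the sum is therefore at most $2e(k+1)\le11k$.

2) The matrix $(|y_{ij}|/R)$ is doubly substochastic, hence a convex
combination of partial permutation matrices. As $\B_R$ is invariant under
permutations of the columns, it suffices to show
$\sum_i|f_{ii,l}(X)|\le33kR^{-l}$.

Let $\Omega\subset\C^2$ be the union of the circles $\{|z|=1,\ u=0\}$ and
$\{z=0,\ |u|=1\}$, and put
\[
\phi=f\bigl(\diag(z)X\diag(z)+R\diag(u)\bigr).
\]
On $\Omega^N$ the argument of $f$ is, up to phases, the direct sum of a
principal submatrix of $X$ and $R$ times an identity matrix. So it lies in
$\B_R$, and $|\phi|\le1$. Let $c=(1-r)/4$, let $\nu(h)=h(r,0)$, and let
$\lambda(h)$ be $c$ times the coefficient of $u^l$ in $h(0,u)$. The
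average of $h$ over either circle is $h(0,0)$. Hence $\nu+t\lambda$ is
given by the densities
\[
\frac{1-r^2}{|1-r\bar z|^2}-2c\qquad\text{and}\qquad
2c+2c\re(t\bar u^l)
\]
on the two circles, and both are non-negative. Now \eqref{eq:domination}
reads
\[
c\,R^lr^{2(k-l)}\sum_i|f_{ii,l}(X)|\le1.
\]
For $r=2k/(2k+1)$ the sum is at most $4e(2k+1)R^{-l}\le33kR^{-l}$.
\end{proof}

\begin{lemma}\label{lem:exchange}
If $g(X)$ depends only on $X^{(i,j)}$, then
\[
N\,\E[P_{ij}\,g(P)]=\E[g(P)]
+\sum_{a=1}^N\E\bigl[P_{ij}\bigl(g(P)-g(P^{(a)})\bigr)\bigr].
\]
\end{lemma}

\begin{proof}
Exchanging rows $a$ and $i$ is a bijection $P\mapsto Q$ from
$\{P_{aj}=1\}$ onto $\{Q_{ij}=1\}$. The matrices $P$ and $Q^{(a)}$ agree
outside row $i$ and column $j$. Thus
$\E[P_{aj}g(P)]=\E[P_{ij}g(P^{(a)})]$. Summing over $a$ gives the claim.
\end{proof}

The way in which we deduce non-vanishing from a contracting system of
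identities is modelled on the Kirkwood--Salsburg equations \cite{Ru}. The
separate treatment of high degrees is reminiscent of the truncation used
in \cite{No}.

\begin{proof}[Proof of Theorem \ref{thm:holo}]
We may assume $U(0)=0$. Then $|U|\le\eps N$ on $\Sym_N$ and
$|U|_{2R}\le2R\eps N$. Put $\mu(g)=\E[g(P)e^{U(P)}]$ and
\[
\Lambda=\sup\{|\mu(f)| : f\text{ a homogeneous polynomial},\ |f|_R\le1\}.
\]
Clearly $\Lambda\le e^{\eps N}$. If $g$ is holomorphic near $\B_{2R}$, its
homogeneous part $g^{[n]}$ of degree $n$ satisfies
\begin{equation}\label{eq:cauchy}
|g^{[n]}|_R\le2^{-n}|g|_{2R}
\end{equation}
by Cauchy's estimate. Therefore $|\mu(g)|\le2\Lambda|g|_{2R}$. For
$g=e^{-U}$ this gives
\begin{equation}\label{eq:lower}
1\le2\Lambda e^{2R\eps N},
\end{equation}
and in particular $\Lambda>0$.

We claim that $|\mu(f)|\le\Lambda/2$ whenever $f$ is homogeneous of degree
$k\ge1$ and $|f|_R\le1$. The supremum must then be attained in degree
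zero. This means $|Z|=\Lambda$, and both assertions follow.

If $k>N/5000$, we use that $|f|\le R^{-k}$ on $\Sym_N\subset\B_1$.
Together with \eqref{eq:lower} this yields
\[
|\mu(f)|\le R^{-k}e^{\eps N}\le2\Lambda R^{-k}e^{3R\eps N}
\le2\Lambda\,(e^{0.3}/R)^k\le\Lambda/2.
\]

Let now $k\le N/5000$, and put
\[
h_{ij}=\sum_{l\ge1}l\,f_{ij,l},\qquad U_{ij}(X)=U(X^{(i,j)}+E_{ij}).
\]
Note that $X^{(i,j)}+E_{ij}\in\B_{2R}$ for $X\in\B_{2R}$. When $P_{ij}=1$
we have $\partial_{ij}f(P)=h_{ij}(P)$ and $U(P)=U_{ij}(P)$. So Euler's
formula gives
\[
k\,\mu(f)=\sum_{i,j}\E\bigl[P_{ij}\,h_{ij}(P)\,e^{U_{ij}(P)}\bigr].
\]
We apply Lemma \ref{lem:exchange} to $h_{ij}e^{U_{ij}}$. With
\[
b_{ij}=e^{U_{ij}-U},\qquad
c_{ija}(X)=1-e^{U_{ij}(X^{(a)})-U_{ij}(X)},
\]
the result is $k\,\mu(f)=\mu(g_1)+\mu(g_2)+\mu(g_3)$, where
\begin{align*}
g_1(X)&=\frac1N\sum_{i,j}b_{ij}(X)\,h_{ij}(X),\\
g_2(X)&=\frac1N\sum_{i,j}x_{ij}\,\Delta h_{ij}(X),\\
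g_3(X)&=\frac1N\sum_a\sum_{i,j}x_{ij}\,c_{ija}(X)\,h_{ij}(X^{(a)}).
\end{align*}
The set $\B_{2R}$ is convex, so on it the exponent in $b_{ij}$ is at most
$(4R+1)\eps$ in modulus, and the exponent in $c_{ija}$ is at most
$2R\eps$. By \eqref{eq:cauchy},
\[
|b_{ij}^{[n]}|_R\le2\cdot2^{-n},\qquad
|c_{ija}^{[n]}|_R\le4R\eps\cdot2^{-n}.
\]
We split each of $g_1,g_2,g_3$ into homogeneous pieces according to the
values of $n$ and $l$, and use $\sum_l lR^{1-l}\le2$.

For $g_1$, part 2) of Lemma \ref{lem:influence} with $y_{ij}=R/N$ gives
\[
|\mu(g_1)|\le\Lambda\sum_{n,l}2^{1-n}\,l\cdot33kR^{-l}
\le\frac{264}{R}\,k\Lambda .
\]
For $g_3$, the same estimate at the point $X^{(a)}$, with $Y=X$, gives
\[
|\mu(g_3)|\le\Lambda\sum_{n,l}4R\eps\,2^{-n}\,l\cdot33kR^{1-l}
\le528R\eps\,k\Lambda .
\]
For $g_2$, fix $Y\in\B_R$. The polynomial $\sum_{i,j}y_{ij}f_{ij,l}$ is
homogeneous of degree less than $k$ and bounded by $33kR^{1-l}$ on
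$\B_R$. By part 1) of the lemma,
\[
\Bigl|\sum_{i,j}y_{ij}\,\Delta f_{ij,l}(X)\Bigr|\le363k^2R^{1-l}
\qquad(X,Y\in\B_R).
\]
Putting $Y=X$ we get $|\mu(g_2)|\le726k^2\Lambda/N$. Altogether
\[
|\mu(f)|\le\Bigl(\frac{264}{2000}+\frac{726}{5000}+528R\eps\Bigr)\Lambda
\le\frac\Lambda2 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:several}
Let $U$ be holomorphic near $\B_{2R}^s$, with all first partial
derivatives bounded by $2^{1-s}\eps$ on $\B_{2R}^s$. Then
$\E e^{U(P_1,\dots,P_s)}\neq0$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:holo}, the function $\E e^{U(P_1,X_2,\dots,X_s)}$ has
no zeros on the convex set $\B_{2R}^{s-1}$, so it has a holomorphic
logarithm $W$ near this set. Each derivative
$\partial W=\E[\partial U\,e^U]/\E e^U$ is bounded by $2^{2-s}\eps$, again
by Theorem \ref{thm:holo}. Induction on $s$ finishes the proof.
\end{proof}

\section{Proof of the General Case}\label{sect:four}

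A function on $\Sym_N$ is represented by many polynomials, and a bound on
$L(F)$ says nothing about the derivatives of an arbitrary one. We have to
find a good representative. Let $\cP_d$ be the space of functions of
degree at most $d$ on $\Sym_N$, and let $\|\cdot\|_\infty$ be the supremum
norm on $\Sym_N$.

\begin{proposition}\label{prop:extension}
There is an absolute constant $C_1$ such that for $N\ge4d^3$ there is a
linear map $\cE$ from $\cP_d$ to the polynomials with $\cE F=F$ on
$\Sym_N$ and
\[
|\cE F|_{2R}\le C_1^d\|F\|_\infty,\qquad
|\partial_{ij}\cE F|_{2R}\le C_1^d\,L(F).
\]
\end{proposition}

\begin{proof}[Proof of part $1)$ of Theorem \ref{thm:general}]
If $N<4d^3$, any two values of $F$ differ by at most $4sd^3L(F)$. This is
less than $\pi/2$ for large $C$, and then the values of $e^F$ lie in an
open half plane bounded by a line through $0$.

Otherwise $F\in\cP_d^{\otimes s}$, and we put $U=\cE^{\otimes s}F$. To
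bound a derivative of $U$, apply the second estimate of Proposition
\ref{prop:extension} in the factor which is differentiated, and then the
first estimate in each remaining factor. This gives the bound
$C_1^{ds}L(F)$, and Corollary \ref{cor:several} applies for large $C$.
\end{proof}

The proposition needs two lemmas. The first is the argument of Filmus,
Hatami, Keller and Lifshitz \cite{FHKL} for sums of influences.

\begin{lemma}\label{lem:markov}
Let $p$ be a polynomial of degree at most $d$ with $|p|\le1$ on
$\{0,1\}^n$, and let $e_1,\dots,e_n$ be the unit vectors. Then
$|\sum_a(p(e_a)-p(0))|\le2d^2$. If $p$ is real, then
$\sum_a|p(e_a)-p(0)|\le4d^2$.
\end{lemma}

\begin{proof}
The mean of $p$ for independent Bernoulli variables with parameter $t$ is
a polynomial in $t$ of degree at most $d$, bounded by $1$ on $[0,1]$. The
first sum is its derivative at $0$, which is at most $2d^2$ by Markov's
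inequality. For the second, apply this separately to the coordinates with
positive and with negative increments.
\end{proof}

A \emph{matching} is a set $M$ of positions $(i,j)$ with at most one in
each row and in each column; we identify it with its $0$--$1$ matrix. A
\emph{matching polynomial} will mean a linear combination of the monomials
$x^M=\prod_{(i,j)\in M}x_{ij}$. By M\"obius inversion, a matching
polynomial is determined by its values on the matchings. Any polynomial
agrees on the matchings with a matching polynomial of no larger degree.
The probability measure in the next proof is that of Shearer \cite{Sh},
and the recursion is that of Heilmann and Lieb \cite{HL}.

\begin{lemma}\label{lem:shearer}
Let $g$ be a matching polynomial of degree at most $k$ with $|g(M)|\le1$
for all matchings $M$. Then $|g|_\rho\le(67\rho)^{4k}$ for $\rho\ge1$.
\end{lemma}

\begin{proof}
Let first $X\in\B_{1/4}$ have non-negative entries. Regard the rows and
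columns as the vertices of a complete bipartite graph with edge weights
$x_{ij}$. For a set $W$ of vertices put $m(W)=\sum_M(-1)^{|M|}x^M$, the
sum being over the matchings inside $W$. For $v\in W$,
\[
m(W)=m(W-v)-\sum_u x_{uv}\,m(W-v-u),
\]
where $u$ runs over the neighbours of $v$ in $W$ and $x_{uv}$ is the
weight of the edge joining them. By induction on $|W|$ we have
$m(W)\ge\frac12m(W-v)>0$, because the last sum is at most
$\frac14\cdot2m(W-v)$. Hence the numbers
\[
p(M)=\sum_{M'\supset M}(-1)^{|M'|-|M|}x^{M'}
=x^M\,m(\text{vertices not covered by }M)
\]
are non-negative. By inversion, $\sum_{M\supset I}p(M)=x^I$ for each
matching $I$. So $p$ is a probability measure with
$g(X)=\sum_Mp(M)g(M)$, and $|g(X)|\le1$.

A general $X\in\B_\rho$ is $X_1-X_2+\mathrm{i}X_3-\mathrm{i}X_4$ with
non-negative $X_a\in\B_\rho$. By the first step, $g(\sum_at_aX_a)$ is
bounded by $1$ for $t\in[0,1/(16\rho)]^4$. By Bernstein's inequality, a
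polynomial of degree at most $k$ which is bounded by $1$ on $[-1,1]$ is
bounded by $(2|y|+1)^k$ at $y\in\C$. We apply this in each of the four
variables, with $y=32\rho t_a-1$ and $|t_a|=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:extension}]
We extend constants by themselves, and may thus assume $\E F=0$.

Let $TF(P)$ be the mean of $F$ after $d$ uniformly chosen rows of $P$ have
been permuted uniformly. The operator $T$ preserves $\cP_d$ and the mean,
and commutes with right translations. Choose $n=\lfloor N/d\rfloor$
disjoint sets of $d$ rows at random, and a uniform permutation $\gamma_a$
of each. The function $y\mapsto F(\gamma_1^{y_1}\cdots\gamma_n^{y_n}P)$ on
$\{0,1\}^n$ has degree at most $d$. Applying Lemma \ref{lem:markov} and
averaging, we get $n\|TF-F\|_\infty\le2d^2\|F\|_\infty$. Since
$n\ge4d^2$, the operator $T$ has an inverse of norm at most $2$ on
$\cP_d$. So $\tilde F=T^{-1}F$ satisfies
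\[
\E\tilde F=0,\qquad\|\tilde F\|_\infty\le2\|F\|_\infty,\qquad
L(\tilde F)\le2L(F).
\]

Write $(n)_d=n(n-1)\cdots(n-d+1)$. For a matching $M$ put
\[
Q(M)=w(|M|)\,\E[\tilde F(P)\mid P\supset M],\qquad
w(m)=\frac{(N-m)_d}{(N)_d}.
\]
We claim that $Q$ is given by a matching polynomial of degree at most
$2d$. It is enough to check this when $\tilde F$ is replaced by $x^I$ for
a matching $I$ with $|I|\le d$. Let $r_i$ and $c_j$ be the row and column
sums of $M$. Then $(N)_d\,Q(M)$ equals
\[
\sum_{J\subset I}x^{I\setminus J}(M)\;(N-|M|-|J|)_{d-|J|}
\prod_{(i,j)\in J}(1-r_i)(1-c_j).
\]
Indeed, only $J=I\setminus M$ can contribute. It does so when $I\cup M$ is
a matching, and then the conditional probability of $P\supset I$ is
$1/(N-|M|)_{|J|}$. As $|M|$, $r_i$ and $c_j$ are linear in $M$, each term
has degree at most $|I|+d\le2d$.

Clearly $|Q(M)|\le2\|F\|_\infty$. Let $(i,j)$ be a position which can be
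added to $M$. For two free columns $j,j'$, the laws of $P$ given
$M+(i,j)$ and given $M+(i,j')$ differ by the exchange of these columns.
Adding $(i,j)$ therefore changes the conditional mean of $\tilde F$ by at
most $L(\tilde F)$. In particular, all these conditional means are bounded
by $NL(\tilde F)$. Moreover $0\le w\le1$ and
$|w(m+1)-w(m)|\le d/N$. Thus
\[
|\partial_{ij}Q(M)|=|Q(M+(i,j))-Q(M)|\le2(d+1)L(F).
\]
The matching polynomial $\partial_{ij}Q$ involves neither row $i$ nor
column $j$, so it obeys this bound on all matchings. By Lemma
\ref{lem:shearer},
\begin{equation}\label{eq:Q}
\begin{aligned}
|Q|_{4R}&\le2(268R)^{8d}\|F\|_\infty,\\
|\partial_{ij}Q|_{4R}&\le2(d+1)(268R)^{8d}L(F).
\end{aligned}
\end{equation}

It remains to recover $F$ from $Q$. For $P\in\Sym_N$ and $0\le t\le1$, the
number $Q(tP)$ is the mean of $Q(M)$, where $M$ keeps each position of $P$
independently with probability $t$. If fewer than $d$ positions are
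deleted, then $Q(M)=0$. Exactly $d$ are deleted with probability
$\binom Nd(1-t)^dt^{N-d}$, and $w(N-d)=1/\binom Nd$. Hence, as $t\to1$,
\[
Q(tP)=(1-t)^d\,T\tilde F(P)+O((1-t)^{d+1}),
\]
and $T\tilde F=F$. We define $\cE F(X)$ to be the coefficient of
$(1-t)^d$ in the expansion of $Q(tX)$ around $t=1$. Cauchy's estimate on
the circle $|t-1|=1$ gives $|\cE F|_{2R}\le|Q|_{4R}$ and
$|\partial_{ij}\cE F|_{2R}\le2|\partial_{ij}Q|_{4R}$. Now \eqref{eq:Q}
completes the proof.
\end{proof}

\section{Estimate for the Cumulants}\label{sect:five}

Once there are no zeros, the cumulants are controlled by any upper bound
for real exponential moments. We derive one in terms of the variance. The
two-step use of the entropy method follows Bobkov and G\"otze \cite{BG}
and Sambale and Sinulis \cite{SaS}.

Put $\Ent(g)=\E[g\log g]-\E g\log\E g$. The modified logarithmic Sobolev
inequality for random transpositions \cite{GQ,BT} bounds $\Ent(e^f)$, for
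real $f$ on $\Sym_N$, by an absolute constant times
\[
\frac1N\sum_{\tau}\E\bigl[(f(P)-f(\tau P))(e^{f(P)}-e^{f(\tau P)})\bigr].
\]
By symmetry and the tensorization of entropy, there is thus an absolute
$C_0\ge1$ such that all real $f$ on $\Sym_N^s$ satisfy
\begin{equation}\label{eq:LSI}
\Ent(e^f)\le\frac{C_0}N\sum_{\tau\in\cT}
\E\bigl[e^{f(P)}\,(f(P)-f(\tau P))_+^2\bigr].
\end{equation}

\begin{proposition}\label{prop:real}
If $F:\Sym_N^s\to\mathbb{R}$ has degree at most $d$ and
$L(F)\le1/(16C_0d^2)$, then $\log\E e^{F-\E F}\le16C_0d\Var(F)$.
\end{proposition}

\begin{proof}
Put $L=L(F)$, $\delta_\sigma(P)=F(P\sigma)-F(P)$ and
$\Gamma=N^{-1}\sum_{\sigma\in\cT}\delta_\sigma^2$. Since $\cT P=P\cT$,
left multiplication defines the same $\Gamma$.

Sort the transpositions $(i\,j)$ in $\cT$ into $N$ classes according to
$i+j$ modulo $N$. The members of one class have disjoint supports. The
orbits of the group which they generate, acting on either side, are
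cubes, and a function of degree at most $d$ has degree at most $d$ on each
cube. This has two consequences. First, Fourier expansion on the cubes
shows that the sum of $\E\delta_\sigma^2$ over one class is at most
$4d\Var(F)$. Hence
\begin{equation}\label{eq:EGamma}
\E\Gamma\le4d\Var(F).
\end{equation}
Second, let
$a_{\tau\sigma}=|F(\tau P\sigma)-F(\tau P)-F(P\sigma)+F(P)|$. Lemma
\ref{lem:markov}, applied to the right and to the left increments of $F$,
gives
\[
\frac1N\sum_\tau a_{\tau\sigma}\le4d^2L,\qquad
\frac1N\sum_\sigma a_{\tau\sigma}\le4d^2L .
\]

By convexity,
$\Gamma(P)-\Gamma(\tau P)\le
\frac2N\sum_\sigma|\delta_\sigma(P)|\,a_{\tau\sigma}$.
The Cauchy--Schwarz inequality and the last two bounds then show
\[
\frac1N\sum_\tau(\Gamma(P)-\Gamma(\tau P))_+^2\le64d^4L^2\,\Gamma(P).
\]
Let $\psi(\lambda)=\log\E e^{\lambda\Gamma}$ and $\beta=64C_0d^4L^2$. For
$f=\lambda\Gamma$ with $\lambda>0$, inequality \eqref{eq:LSI} gives
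$(\psi(\lambda)/\lambda)'\le\beta\psi'(\lambda)$. Integrating, we obtain
$\psi(\lambda)/\lambda\le\E\Gamma+\beta\psi(\lambda)$, and so
\[
\psi(\lambda)\le2\lambda\,\E\Gamma\qquad\text{if }\beta\lambda\le1/2.
\]

Now let $0<t\le1$ and $\lambda=2C_0t^2$. Our assumption on $L$ ensures
$\beta\lambda\le1/2$. By \eqref{eq:LSI} and the variational inequality for
the entropy,
\[
2\Ent(e^{tF})\le\E[\lambda\Gamma e^{tF}]
\le\Ent(e^{tF})+\psi(\lambda)\,\E e^{tF}.
\]
Therefore $\Ent(e^{tF})\le4C_0t^2\,\E\Gamma\cdot\E e^{tF}$, which says
$(t^{-1}\log\E e^{tF})'\le4C_0\E\Gamma$. We integrate over $(0,1]$ and use
\eqref{eq:EGamma}.
\end{proof}

\begin{proof}[Proof of part $2)$ of Theorem \ref{thm:general}]
We may assume $L(F)>0$ and $m\ge3$. Let $K_1\ge16C_0d^2$ be a constant for
which part 1) holds, and put $\rho=1/(K_1L(F))$. Then
$\Psi(z)=\log\E e^{z(F-\E F)}$ is holomorphic for $|z|\le\rho$, with
$\Psi(0)=0$. Proposition \ref{prop:real}, applied to $\re(zF)$, gives
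\[
\re\Psi(z)\le16C_0d\,\rho^2\Var(F)\qquad(|z|\le\rho).
\]
By Carath\'eodory's inequality the $m$-th Taylor coefficient of $\Psi$ is
at most $2\rho^{-m}\sup\re\Psi$ in modulus. Thus
\[
|\kappa_m(F)|\le32C_0d\cdot m!\,(K_1L(F))^{m-2}\Var(F).
\]
The factor $32C_0d$ is absorbed by enlarging $C$.
\end{proof}

\section{Proof of Convergence}\label{sect:six}

We know that the Taylor coefficients of $\log Z_N$ are $O(N)$. To find
their limits, we show that such a bound cannot be due to cancellation
between different graphs. In this section graphs are labelled by
$A_1,\dots,A_q$ only, unless stated otherwise. We write $S_G(A)$ for the
graph sum at $A=(A_1,\dots,A_q)$. The empty graph has $S_G=1$ and
$\rexp(G)=0$.

\begin{lemma}\label{lem:nocancel}
Let $\cG$ be a finite set of pairwise non-isomorphic labelled graphs
without isolated vertices, and let $c_G$, $G\in\cG$, be rational
functions. Assume that
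\[
\sum_{G\in\cG}c_G(N)\,S_G(A)=O(N)
\]
uniformly over all tuples $A$ of $N\times N$ contractions. Then
$c_G(N)N^{\rexp(G)-1}$ converges for each $G\in\cG$.
\end{lemma}

\begin{proof}
Let $n\ge1$ be at least the number of vertices of every graph in $\cG$.
The polynomials $S_G$ on tuples of $n\times n$ matrices are linearly
independent. To see this, take in a supposed linear relation a graph $G$
with the most vertices, and an injective assignment of indices to $G$. The
resulting monomial determines $G$ up to isomorphism and occurs in no other
graph sum of the relation.

Fix $G\in\cG$. By independence, there are finitely many tuples $B^u$ of
$n\times n$ contractions and numbers $\alpha_u$ such that
$\sum_u\alpha_uS_{G'}(B^u)$ is $1$ for $G'=G$ and $0$ for all other
$G'\in\cG$. Graph sums are multiplicative under tensor products. So the
assumption, applied to the tuples $(B^u_k\otimes D)_k$ with an
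$M\times M$ contraction $D$, gives
\begin{equation}\label{eq:isolate}
c_G(nM)\,S_G(D,\dots,D)=O(M).
\end{equation}

We now use the extremal matrices of \cite[Section 5]{MS}. Let $W$ have all
entries of its first column equal to $M^{-1/2}$ and all others zero, and
let $J$ have all entries $1/M$. Put the identity on each non-cutting edge
of $G$. If a tree of the forest has exactly one edge, put $J$ on it. In a
larger tree, put $W$ or $W^t$ on the edge at each leaf, so that the index
at its inner end is forced to be $1$, and put the identity on the other
edges. The resulting graph sum is $M^{\rexp(G)}$. All these matrices are
contractions with non-negative entries. Hence $D=(1+J+W+W^t)/4$ satisfies
\[
S_G(D,\dots,D)\ge4^{-\#\text{edges}}M^{\rexp(G)}.
\]
By \eqref{eq:isolate}, $c_G(N)N^{\rexp(G)-1}$ is bounded along the
multiples of $n$. It is either zero or asymptotic to a constant times a
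power of $N$, and so it converges.
\end{proof}

\begin{proof}[Proof of part $3)$ of Theorem \ref{thm:main}]
By \eqref{eq:logZ} and Vitali's theorem, it is enough to show that each
Taylor coefficient of $N^{-1}\log Z_N$ converges.

A joint moment of the $S_{H_a}$ is $\E S_H$ for a disjoint union $H$ of
copies of the $H_a$. Group the assignments of indices by their kernel, a
partition of the vertices of $H$. For a given kernel, the product of the
permutation entries has mean either $0$ or $\prod_l1/(N)_{k_l}$, where
$k_l$ is the number of distinct entries of $P_l$ which occur. By M\"obius
inversion on partitions, the sum of the products of the deterministic
entries over all assignments with this kernel is an integer combination of
graph sums $S_G(A)$. An isolated vertex contributes a factor $N$, and a
product of graph sums is the graph sum of a disjoint union.

Cumulants are polynomials in moments. So, for large $N$, each Taylor
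coefficient of $\log Z_N$ has the form $\sum_{G\in\cG}c_G(N)S_G(A)$, with
$\cG$ and the $c_G$ as in Lemma \ref{lem:nocancel} and independent of $A$.
It is $O(N)$ uniformly in $A$ by \eqref{eq:logZ}. After division by $N$ it
becomes
\[
\sum_{G\in\cG}\bigl(c_G(N)N^{\rexp(G)-1}\bigr)
\bigl(N^{-\rexp(G)}S_G(A)\bigr).
\]
The first factor converges by the lemma. The second converges to the
product of $\tau$ over the components of $G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:LD}]
Part 2) of Theorem \ref{thm:main} gives in the limit
$|\varphi^{(m)}(0)|\le m!(K|t|)^{m-2}\varphi''(0)$, which proves the first
claim. If $\varphi''(0)>0$, then $\varphi'$ is strictly increasing near
$0$. The upper bound for the probability is the exponential Chebyshev
inequality. For the lower bound take $y$ slightly larger than $z$. Under
the probability measure with density proportional to $e^{yF}$, the
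variable $F/N$ has mean $\varphi'(y)+o(1)$ and variance $O(1/N)$. Changing
back to the uniform measure gives
\[
\PP(F\ge N\varphi'(z))\ge
\exp\bigl(N(\varphi(y)-y\varphi'(y))+o(N)\bigr).
\]
Now let $y$ decrease to $z$.
\end{proof}

\section{Proof of Optimality}\label{sect:seven}

We close with three examples which mark the limits of the results.

First, the radius cannot grow with $N$, and the factor $m!$ is needed. Let
$N\equiv2\pmod4$, let $D$ be a diagonal projection of rank $N/2$, and put
$F=\Tr(DPDP^{-1})$. This hypergeometric variable has degree one and
$L(F)=1$. It has the same law as $N/2-F$, and $N/2$ is odd, so
$\E e^{\mathrm{i}\pi F}=0$. Consequently
$\limsup_m(|\kappa_m(F)|/m!)^{1/m}\ge1/\pi$. Since $F$ is integer valued
with variance of order $N$, it also shows that the first estimate of
Corollary \ref{cor:BE} has the right order.

Second, two-edge connectedness cannot be dropped in Theorem
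\ref{thm:main}, even for graphs with $\rexp(H)=1$. Let $H$ be the path
with three edges whose graph sum is $\sum_{i,j}(WPW^t)_{ij}$, where $W$ is
the matrix from Section \ref{sect:six} in dimension $N$. Then
$S_H=NP_{11}$, and $\E e^{zS_H}$ vanishes at
$z=(\log(N-1)+\mathrm{i}\pi)/N$, which tends to $0$.

Third, the constant in Theorem \ref{thm:general} must depend on the
degree. With $F$ as in the first example, $F'=|F-N/4|$ has $L(F')\le1$ and
$|F'|\le N$. If $\E e^{zF'}$ had no zeros in a fixed disc, Carath\'eodory's
inequality would give $\kappa_m(F')=O(N)$ for each $m\ge2$. Then
$(F'-\E F')/\sqrt N$ could have only normal or constant limits, whereas
$F'/\sqrt N$ converges to the absolute value of a non-degenerate normal
variable. We do not know the true growth of $K$ with $d$, and make no
claim that the exponential bound in Theorem \ref{thm:general} is best
possible.

\end{document}
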